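\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath}
\def\as{\alpha_s}
\def\V{{\cal V}}
\begin{document}

\title{Eliminating the Jet Function from the Extraction of $V_{ub}$
from Radiative Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive a closed form expression for $|V_{ub}|^2/|V_{tb}V_{ts}^*|^2$ in
which the shape function and the jet function both cancel, to all orders in
$\as$ at leading power. The expression is bilinear in the measured
$B\to X_u\ell\bar\nu$ and $B\to X_s\gamma$ spectra. Its coefficients are scale
independent ratios of hard functions, so it has no endpoint logarithms to resum
and no Landau pole. We show that a linear relation cannot dispense with the jet
function unless it is confined to $q^2=0$. With suitable weights, the tree level
subleading shape functions of the $V-A$ current and of $O_7$ cancel as well, and
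the one-loop kinematic power corrections reduce to a small term free of
logarithms. Resolved photon contributions are not removed.
\end{abstract}

\maketitle

The inclusive and exclusive determinations of $|V_{ub}|$ currently differ by
about three standard deviations \cite{Fael26}. On the inclusive side, the cuts
which remove the charm background select jet-like final states. The rate then
depends on three scales: the hard scale $m_b$, the jet scale
$\sqrt{m_b\Lambda}$, and the hadronic scale $\Lambda$ of the Fermi motion.
Neubert observed that the last of these can be eliminated with the photon
spectrum of $B\to X_s\gamma$ \cite{N1}. The jet scale does not drop out in the
same way, because the jet has a fixed energy in the radiative decay and a
variable one in the semileptonic decay. Existing relations between the two decays
therefore rely on perturbation theory at a scale of about $1.5$~GeV.

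Here we show that the jet function can also be eliminated in favor of data.
We first obtain a bilinear identity among endpoint spectra which is exact at
leading power. It turns the lepton endpoint formula of Leibovich, Low and
Rothstein \cite{LLR1,LLR2} into one whose weight function is measured. We then
explain why no Landau pole or resummation arises, and why a linear relation cannot
achieve this with finite bins. Lastly we choose the weights so that the subleading
shape functions cancel too. This gives our main result, Eq.~(\ref{main}).

We begin with the existing proposals. In Refs.~\cite{LLR1,LLR2} the cut lepton
rate is written as a weighted integral over the photon spectrum. The weight
function resums next-to-leading logarithms and requires a prescription for the
Landau pole, and the errors are of order $\Lambda/m_b$. Lange, Neubert and Paz
\cite{LNP} and Lange \cite{Lange} avoided the pole by fixing the jet scale, and
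computed the weight function to two loops at that scale (see also \cite{HLL}).
They included the one-loop kinematic power corrections and modeled the subleading
shape functions. Lee \cite{Lee} found weights on the semileptonic phase space
which cancel the subleading shape functions. These weights are constructed at tree
level and mix different jet energies, so radiative corrections bring the jet
function back. The jet and hard functions are now known to three loops
\cite{BLS,Fael24}, and have been applied with a parametrized shape function
\cite{DNT,Fael26}.

Our derivation uses the same factorization formulae as these works, which we now
state. Let $P_\pm=E_X\mp|\vec P_X|$, $P_\ell=M_B-2E_\ell$, and
\begin{equation}
P=P_+,\qquad E=M_B-P,\qquad y=\frac{P_--P}{E},\qquad z=\frac{P_\ell-P}{yE}.
\end{equation}
Then $0\le y,z\le1$ and $q^2=(1-y)E^2$. In the radiative decay $y=1$ and
$E=2E_\gamma$. We neglect the lepton and light quark masses, and define spectra
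$G$, $L_y$, $T_y$ and $R_y$ by
\begin{align}
\frac{d\Gamma^\gamma}{dP}&=\frac{G_F^2\,\alpha}{32\pi^4}\,E^3\,G(P),
\label{rad}\\
\frac{d^3\Gamma}{dP\,dy\,dz}&=\frac{G_F^2}{16\pi^3}\,E^5y^2
\left[z(1-z)L_y(P)+(1-y)(1-z)^2\frac{E^2}{m_b^2}\,T_y(P)
+(1-y)z^2R_y(P)\right].
\label{sl}
\end{align}
Equation (\ref{sl}) is the usual decomposition into helicities of the lepton pair
(see, e.g., \cite{LLST}). In terms of the structure functions of
Ref.~\cite{BLNP}, and up to a common factor,
\begin{equation}
L={\cal F}_1+2(1-y){\cal F}_2+y{\cal F}_3,\qquad
T=\frac{m_b^2}{E^2}\,({\cal F}_1+{\cal F}_2),\qquad R={\cal F}_2 .
\label{dict}
\end{equation}
These spectra are observables. Integrating the bracket in Eq.~(\ref{sl}) over $z$
against $120z(1-z)-18$ gives $L_y$, and integrating it against $9-36z+30z^2$ gives
$(1-y)(E^2/m_b^2)T_y$.\footnote{If a lepton energy cut restricts $z$, one uses
the dual polynomials on the restricted interval. Throughout, $m_b$ is the pole
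mass, to be re-expanded in a short distance mass together with the hard
functions.}

Write $(f*g)(P)=\int_0^P dk\,f(k)g(P-k)$. For $P\sim\Lambda$ and $y$ of order one,
the factorization theorem \cite{KS,fact,BLNP} states that, to all orders in $\as$,
\begin{align}
G&=|V_{tb}V_{ts}^*|^2\,H_\gamma\,\big(J_1*S+e^\gamma\big),\nonumber\\
L_y&=|V_{ub}|^2\,H_L(y)\,\big(J_y*S+e^L_y\big),
\qquad\qquad J_y(k)\equiv y\,m_b\,J(y\,m_b\,k),\label{fact}\\
T_y&=|V_{ub}|^2\,H_T(y)\,\big(J_y*S+e^T_y\big).\nonumber
\end{align}
The shape function $S$ and the jet function $J$ are the same in all three lines,
and all factors are renormalized at a common scale $\mu$. The hard function
$H_\gamma$ includes $\overline m_b^2$ and the Wilson coefficients. The remainders
$e$ are suppressed by $\Lambda/m_b$. At tree level, and for the operator $O_7$,
Eqs.~(39) and (40) of Ref.~\cite{BNP} (see also \cite{sub}) give, to first order,
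\begin{align}
m_b\,e^\gamma&=-D-\hat t+\hat u-\hat v,\nonumber\\
m_b\,e^L_y&=-D-3\hat t+\frac{X}{y},
\qquad\qquad X\equiv\hat u+\hat v+2\hat t,\label{tree}\\
m_b\,e^T_y&=-D+\hat t+\frac{\hat u-\hat v}{y}.\nonumber
\end{align}
Here $\hat t$, $\hat u$, $\hat v$ are the subleading shape functions,
$D=(M_B-m_b-P)S$, and the correction from the heavy quark Lagrangian has been
absorbed into $S$. The factor $m_b^2/E^2$ in Eq.~(\ref{dict}) was chosen to make
the coefficient of $D$ the same in each line. The tree level four-quark operators
only shift $\hat u$ and $\hat v$, by amounts which depend on the flavor of the
produced quark \cite{BNP,Lee}. As in Ref.~\cite{Lee} we use $SU(3)$ to equate
these shifts in the two decays. We therefore take $\bar B^0$ decays, for which the
initial state is invariant under the exchange of $u$ and $s$ quarks.

The new ingredient is a rescaling of the spectra. For $0<r\le1$ define
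\begin{equation}
f^{[r]}(P)=\frac1r\,f\!\left(\frac Pr\right),
\end{equation}
and introduce the ratios
\begin{equation}
\V=\frac{|V_{ub}|^2}{|V_{tb}V_{ts}^*|^2},\qquad
Z=\frac{H_\gamma}{H_L(1)},\qquad
\tau(y)=\frac{H_T(y)}{H_L(y)},\qquad
\kappa(y,r)=\frac{H_L(1)\,H_L(ry)}{H_L(y)\,H_L(r)}.
\label{ratios}
\end{equation}
We claim that at leading power, for all $y$ and $r$, and whatever $J$ and $S$
may be,
\begin{equation}
L_y*L_r^{[r]}=\frac{\V}{Z\,\kappa(y,r)}\;G*L_{ry}^{[r]} .
\label{identity}
\end{equation}
To prove this, note that a change of variables gives
$(f*g)^{[r]}=f^{[r]}*g^{[r]}$. Since $J$ depends only on the invariant mass of the
jet, we also have
\begin{equation}
J_{ry}^{[r]}(k)=\frac1r\,ry\,m_b\,J\!\left(ry\,m_b\,\frac kr\right)=J_y(k).
\label{scaling}
\end{equation}
With the hard and CKM factors stripped off, the four spectra in
Eq.~(\ref{identity}) are thus
\begin{equation}
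L_y\to J_y*S,\qquad L_r^{[r]}\to J_1*S^{[r]},\qquad
G\to J_1*S,\qquad L_{ry}^{[r]}\to J_y*S^{[r]}.
\label{four}
\end{equation}
Convolution of distributions supported on $P\ge0$ is commutative and associative.
Both sides of Eq.~(\ref{identity}) therefore equal
$|V_{ub}|^4H_L(y)H_L(r)\,J_1*J_y*S*S^{[r]}$, which completes the proof. No moments
were taken, so the identity for $P<\Delta$ involves only data with $P<\Delta/r$.

The weight functions of Refs.~\cite{LNP,Lange} are built from a kernel $Y_y$,
defined by $J_y=Y_y*J_1$ and computed in perturbation theory. Equation
(\ref{four}) shows that the same kernel connects two semileptonic spectra,
$L_r^{[r]}$ and $L_{ry}^{[r]}$, and so can be measured without knowing any CKM
element. Cancelling universal factors in a double ratio is an old idea in
exclusive decays \cite{double}, and ratios of cross sections have been used in a
similar spirit to isolate the Collins-Soper kernel \cite{BMV}. We are not aware of
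an earlier use of Eq.~(\ref{scaling}) to remove the jet function from $V_{ub}$.

As a first application consider the observable of Refs.~\cite{LLR1,LLR2}, the rate
$\Gamma_\ell(\Delta)$ for $P_\ell<\Delta$, with $\Delta\sim\Lambda$. The cut
requires $z<(\Delta-P)/(yE)$, so at leading power only $T_y$ contributes in
Eq.~(\ref{sl}),\footnote{As in all formulae for the lepton endpoint, the corner
$y\sim\Lambda/m_b$, where factorization fails, is power suppressed by phase
space.} and
\begin{equation}
\Gamma_\ell(\Delta)=\frac{G_F^2m_b^4}{16\pi^3}\int_0^1dy\,y(1-y)\,\tau(y)
\int_0^\Delta dP\,(\Delta-P)\,L_y(P).
\end{equation}
Convolute this in $\Delta$ with $L_r^{[r]}$ and apply Eq.~(\ref{identity}) under
the $y$ integral. With Eq.~(\ref{rad}) the result is
\begin{align}
\frac{|V_{ub}|^2}{|V_{tb}V_{ts}^*|^2}&=\frac{3\,\alpha\,Z}{\pi\,m_b}
\int_0^{\Delta/r}\!dP'\,L_r(P')\,\Gamma_\ell(\Delta-rP')
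\times\left\{\int_0^\Delta dP\,W_r(\Delta-P)\,
\frac{d\Gamma^\gamma}{dP}\right\}^{-1},\label{lepton}\\
W_r(k)&=6\int_0^1dy\,y(1-y)\,\frac{\tau(y)}{\kappa(y,r)}
\int_0^{k/r}\!dP'\,(k-rP')\,L_{ry}(P').
\end{align}
This has the form of the result of Ref.~\cite{LLR2}. However, it holds to all
logarithmic orders, and its weight function is fixed by data and hard
coefficients.

We can now see what has become of the Landau pole and the resummation. The only
perturbative input is the set of ratios in Eq.~(\ref{ratios}). All three hard
functions obey the same evolution equation \cite{fact,Fael24},
\begin{equation}
\frac{d\ln H(y)}{d\ln\mu}=2\,\Gamma_{\rm cusp}(\as)\ln\frac{y\,m_b}{\mu}
+2\,\gamma'(\as),
\end{equation}
with $y=1$ for $H_\gamma$. It follows that $Z$ and $\tau$ are independent of
$\mu$. So is $\kappa$, because $\ln1+\ln ry-\ln y-\ln r=0$. None of them depends
on $P$ or $\Delta$, so they are fixed order series in $\as(m_b)$. The coupling is
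never evaluated at the jet scale, and there is no pole to avoid. At one loop
\cite{fact,BLNP}, with $a=C_F\as/4\pi$,
\begin{align}
H_L(y)&=1+a\left[-4\ln^2\frac{ym_b}{\mu}+10\ln\frac{ym_b}{\mu}-6\ln y
-4\,{\rm Li}_2(1-y)-\frac{\pi^2}{6}-12\right],\label{HL}\\
\tau(y)&=1-a\,\frac{2y\ln y}{1-y},
\end{align}
and hence
\begin{equation}
\kappa(y,r)=1-4a\Big[2\ln y\,\ln r+{\rm Li}_2(1-ry)-{\rm Li}_2(1-y)
-{\rm Li}_2(1-r)\Big].
\end{equation}
For $\as=0.21$ and $\mu=m_b$ the one-loop term is $-30\%$ in $H_L(1)$, and $-1\%$
in $\kappa(\frac34,\frac34)$. The matching coefficients of Ref.~\cite{Fael24}
determine $\tau$, $\kappa$ and the $O_7$ part of $Z$ through order $\as^3$.

One may ask whether a linear relation could do the same. It cannot, unless it uses
only the line $q^2=0$. At leading power, a linear relation which needs no
knowledge of $J$ or $S$ is an equation
\begin{equation}
J_1*S=\int dy\;K_y*J_y*S\qquad(P<\Delta),
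\end{equation}
valid for all $J$ and $S$. Here $K_y(k)$ is a fixed distribution supported on
$k\ge0$ and $0<y_0\le y\le1$. Take $S=\delta$ and $J(s)=s^{n-1}\theta(s)$, so that
$J_y=y^nJ_1$. Differentiating $n$ times with respect to $P$ gives
$\int dy\,y^nK_y(k)=\delta(k)$ for $k<\Delta$ and every $n\ge1$. These moments
determine a distribution on $[y_0,1]$ uniquely, so
$K_y(k)=\delta(k)\,\delta(1-y)$. Thus two is the lowest degree at which the jet
function can be eliminated exactly using bins of finite size.

We turn to the power corrections. Since Eq.~(\ref{identity}) holds for each $y$,
we may average it with any weight $w(y)$. We may also add any multiple
$\sigma(y)$ of $T_y/\tau-L_y$ to $L_y$, because this difference vanishes at
leading power to all orders in $\as$. This freedom lets us carry out Lee's program
\cite{Lee} without reintroducing the jet function. For weights supported away from
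$y=0$, define
\begin{equation}
A=\int dy\left[w(y)\,L_y+\sigma(y)\left(\frac{T_y}{\tau(y)}-L_y\right)\right],
\qquad
B_r=\int dy\,\frac{w(y)}{\kappa(y,r)}\,L^{[r]}_{ry}.
\label{AB}
\end{equation}
At leading power $A*L_r^{[r]}=(\V/Z)\,G*B_r$. We will show that all the terms in
Eq.~(\ref{tree}) cancel from this relation if
\begin{equation}
\int dy\,w=1,\qquad\int dy\,\frac wy=1,\qquad
\int dy\,\sigma=\frac12,\qquad\int dy\,\frac\sigma y=1 .
\label{cond}
\end{equation}
One solution, with both weights vanishing outside the stated ranges, is
\begin{equation}
w(y)=8y(3y-2)\quad\left(\tfrac12\le y\le1\right),\qquad\quad
\sigma(y)=5y\quad\left(\tfrac25\le y\le\tfrac35\right).
\label{example}
\end{equation}

Let $h(y)=H_L(y)/H_L(1)$, $J_w=\int dy\,w\,h\,J_y$, and
\begin{equation}
e^A=\int dy\,h\left[w\,e^L_y+\sigma\,(e^T_y-e^L_y)\right],\qquad
e^B=\int dy\,h\,w\,(e^L_{ry})^{[r]},\qquad e^C=(e^L_r)^{[r]}.
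\end{equation}
Equations (\ref{fact}) and (\ref{scaling}) then give, with no approximation,
\begin{align}
A&=|V_{ub}|^2H_L(1)\,\big(J_w*S+e^A\big),&
L_r^{[r]}&=|V_{ub}|^2H_L(r)\,\big(J_1*S^{[r]}+e^C\big),\nonumber\\
\frac{\V}{Z}\,G&=|V_{ub}|^2H_L(1)\,\big(J_1*S+e^\gamma\big),&
B_r&=|V_{ub}|^2H_L(r)\,\big(J_w*S^{[r]}+e^B\big).
\label{exact}
\end{align}
Therefore $A*L_r^{[r]}-(\V/Z)\,G*B_r=|V_{ub}|^4H_L(1)H_L(r)\,\Xi$, where
\begin{equation}
\Xi=S^{[r]}*\big(J_1*e^A-J_w*e^\gamma\big)+S*\big(J_w*e^C-J_1*e^B\big)
+e^A*e^C-e^\gamma*e^B .
\label{Xi}
\end{equation}
The last two terms are of second order in $\Lambda/m_b$. At tree level $h=1$, and
the first condition in Eq.~(\ref{cond}) gives $J_w=J_1=\delta$.\footnote{To retain
the evolution from the hard to the jet scale in the power corrections, in the
approximation of Refs.~\cite{BLNP,Lange}, impose Eq.~(\ref{cond}) on $wh$ and
$\sigma h$ with $h$ evaluated at the jet scale. The argument is unchanged.}
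To first order we are left with
\begin{equation}
\Xi=S^{[r]}*\big(e^A-e^\gamma\big)+S*\big(e^C-e^B\big).
\label{Xi1}
\end{equation}
From Eq.~(\ref{tree}), $m_b(e^T_y-e^L_y)=4\hat t-2(\hat t+\hat v)/y$, and the
conditions on $\sigma$ turn this into $-2\hat v$. Writing $w_1=\int dy\,w/y$, we
find
\begin{align}
m_b\,e^A&=-D-3\hat t-2\hat v+w_1X,&
m_b\,e^B&=\big(-D-3\hat t+w_1X/r\big)^{[r]},\nonumber\\
m_b\,e^\gamma&=-D-3\hat t-2\hat v+X,&
m_b\,e^C&=\big(-D-3\hat t+X/r\big)^{[r]},
\label{es}
\end{align}
so that
\begin{equation}
\Xi=\frac{w_1-1}{m_b}\left[X*S^{[r]}-\frac1r\,S*X^{[r]}\right].
\label{residual}
\end{equation}
This vanishes for $w_1=1$, for arbitrary $\hat t$, $\hat u$ and $\hat v$, as
claimed.

The condition $w_1=1$ forces a weight of finite width to change sign. If a
positive weight is preferred, Eq.~(\ref{residual}) is the entire tree level error
at this order. It vanishes as $r\to1$. It also vanishes for any part of $X$
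proportional to $S'$, since $(S')^{[r]}=r\,(S^{[r]})'$, and this is the part which
carries the known first moments of the subleading shape functions \cite{Lange}.
In the limit of narrow bins, $w=\delta(1-y)$ and
$\sigma=\frac12\delta(y-\frac12)$, Eqs.~(\ref{exact}) and (\ref{es}) give the
linear relation
\begin{equation}
\frac{\V}{Z}\,G(P)=L_1(P)
+\frac12\left[\frac{T_{1/2}(P)}{\tau(1/2)}-L_{1/2}(P)\right].
\end{equation}
It too is exact at leading power and free of tree level subleading shape
functions, but it needs the rate at $q^2=0$.

The corrections of order $\as/m_b$ which survive for a free $b$ quark can be
included as well. They have the form $e=(a/m_b)\,k*S$ with known kernels
\cite{BLNP,Paz}. With $l_y=\ln(ym_b/P)$, the kernels of Ref.~\cite{BLNP} for $O_7$
and for ${\cal F}_{1,2,3}$ are
\begin{equation}
k^\gamma=16\,l_1-15,\quad
k_1=\Big(\frac{12}y-4\Big)l_y+6-\frac5y,\quad
k_2=\frac1y,\quad
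k_3=\frac8y\,l_y+4-\frac{22}y .
\end{equation}
For a free quark the factor $m_b^2/E^2=1+2P/m_b+\dots$ in $T$ multiplies the
leading one-loop spectrum $a\,(4l_y-7)/P$, and so adds $8l_y-14$ to $k_1+k_2$.
Equation (\ref{dict}) then gives
\begin{equation}
k^L_y=\Big(\frac{12}y+4\Big)l_y+4y-18-\frac3y,\qquad
k^T_y-k^L_y=10-4y-\frac1y .
\end{equation}
These terms are already of order $\as$, so we may use Eq.~(\ref{Xi1}). With the
conditions (\ref{cond}), the two differences which appear there have the kernels
\begin{align}
k^A-k^\gamma&=-2-4\int dy\,y\,\sigma
+\int dy\,w\left[4y+\Big(\frac{12}{y}+4\Big)\ln y\right],\nonumber\\
k^C-k^B&=4-\int dy\,w\left[4y+\Big(\frac{12}{r^2y}+\frac4r\Big)\ln y\right].
\end{align}
The logarithms of $P$ have cancelled in each line. Hence
$\Xi=(a/m_b)\,c(r)\,\theta*S*S^{[r]}$, where $\theta$ is the step function and
\begin{equation}
c(r)=2-4\int dy\,y\,\sigma-\int dy\,w\,\ln y
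\left[\frac{12}{y}\Big(\frac1{r^2}-1\Big)+4\Big(\frac1r-1\Big)\right].
\end{equation}
For the weights in Eq.~(\ref{example}),
\begin{equation}
c(r)=\frac{74}{75}-(42-60\ln2)\Big(\frac1{r^2}-1\Big)
+\Big(4\ln2-\frac83\Big)\Big(\frac1r-1\Big),
\end{equation}
which lies between $0.7$ and $1$ for $\frac34\le r\le1$.

It remains to include the operators $O_2$ and $O_8$. At leading power they enter
only through $H_\gamma$, and hence only through $Z$. At $\mu=m_b$ the one-loop
$O_7$ term of $H_\gamma$ is $-a\,(12+\pi^2/6)$ \cite{BLNP}, which cancels against
Eq.~(\ref{HL}). What is left is the interference factor of Ref.~\cite{LLR2},
\begin{equation}
Z=\overline m_b^2\,\big(C_7^{(0)}\big)^2\left\{1+\frac{\as(m_b)}{2\pi C_7^{(0)}}
\left[C_7^{(1)}+C_2^{(0)}\,{\rm Re}\,r_2
+C_8^{(0)}\Big(\frac{44}9-\frac{8\pi^2}{27}\Big)\right]
+{\cal O}(\as^2)\right\}.
\end{equation}
The running mass and the effective Wilson coefficients are evaluated at $m_b$, and
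$r_2$ is the charm loop matrix element of Ref.~\cite{GHW}. The bremsstrahlung
terms involving $O_2$ and $O_8$ are power suppressed. They are known kernels
convoluted with $S$ \cite{BLNP}, and we take them to be subtracted from $G$, with
the measured spectrum standing in for $S$ as in Ref.~\cite{LNP}.

We now integrate the relation between $A*L_r^{[r]}$ and $G*B_r$ up to $\Delta$,
and over a bin $r_0\le r\le1$. With $A$ defined in Eq.~(\ref{AB}), and for any
weights obeying Eq.~(\ref{cond}), we obtain
\begin{equation}
\frac{|V_{ub}|^2}{|V_{tb}V_{ts}^*|^2}=Z\;
\frac{\displaystyle\int_{r_0}^1dr\int_{P+rP'<\Delta}\!\!dP\,dP'\;A(P)\,L_r(P')}
{\displaystyle\int_{r_0}^1dr\int dy\,\frac{w(y)}{\kappa(y,r)}
\int_{P+rP'<\Delta}\!\!dP\,dP'\;G(P)\,L_{ry}(P')
\left[1+a\,c(r)\,\frac{\Delta-P-rP'}{m_b}\right]}\;.
\label{main}
\end{equation}
The numerator and denominator are weighted sums over pairs of events, so no
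deconvolution is needed. The hadronic mass, $M_X^2=yPM_B+(1-y)P^2$, increases with
both $y$ and $P$. Every semileptonic event in Eq.~(\ref{main}) therefore has
$M_X^2\le M_B\Delta+(1-r_0)\Delta^2/r_0^2$. For $r_0=\frac34$ this is below the
charm threshold if $\Delta\le0.62$~GeV. With these values, the weights
(\ref{example}) and $\as\le0.3$, the square bracket differs from one by less than
$0.5\%$.

At leading power the only error in Eq.~(\ref{main}) is the truncation of $Z$,
$\tau$ and $\kappa$ in $\as(m_b)$. By Eq.~(\ref{Xi}), the power corrections left
from the $V-A$ current and the direct photon terms are of relative order
$\Lambda^2/m_b^2$, $\as^2\Lambda/m_b$, and $\as\Lambda/m_b$ in terms containing
subleading shape functions. Here $\as$ may be accompanied by logarithms of
$m_b/\Lambda$. There are also $SU(3)$ breaking power corrections. The resolved
photon contributions \cite{resolved} are of order $\Lambda/m_b$ and have no
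semileptonic counterpart, so they remain here as in every extraction based on
$B\to X_s\gamma$. These error estimates are parametric. The method also requires
the triple differential rate, and the region $P+rP'<\Delta$ favors lower hadronic
masses than a single cut $P<\Delta$ does. We have not estimated the resulting
experimental error. In return, Eq.~(\ref{main}) determines $|V_{ub}|$ to the
stated accuracy with no model for any shape function and no calculation of the
leading power jet function.

\end{document}
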